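\documentclass[envcountsame,fleqn]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\cP}{\#\mathrm{P}}
\newcommand{\cAC}{\#\mathrm{AC}^0}
\newcommand{\cFO}{\#\mathrm{FO}}
\newcommand{\cSig}[1]{\#\Sigma_{#1}}
\newcommand{\cPi}{\#\Pi_1}
\newcommand{\cPre}{\#\Pi_1^{\mathrm{prefix}}}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\BIT}{\mathrm{BIT}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\tString}{\tau_{\mathrm{string}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\tu}[1]{\overline{#1}}

\title{A Short Proof of the Alternation Hierarchy for Counting Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Durand, Haak, Kontinen and Vollmer classified the functions that count
assignments to free function variables of first-order formulae. Universal
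formulae give $\cP$, a syntactic fragment of them gives $\cAC$, and $\cAC$ and
$\cSig1$ are incomparable classes strictly between $\cSig0$ and $\cP$. We give
a short proof of this theorem. It needs no threshold circuits, no division
algorithm, no complete problem and no previously known circuit lower bound, and
it reproves the logical characterization of $\cAC$ along the way. Besides the
counting version of Fagin's theorem, we use only the deterministic time
hierarchy theorem and the definability of arithmetic from $\BIT$.
\end{abstract}

\section{Introduction}

Counting classes can be described in logic by asking how many solutions a
formula has. For Valiant's class $\cP$ \cite{Val79} this was done by Saluja,
Subrahmanyam and Thakur \cite{SST95}, who count the relations that satisfy a
first-order formula. For the class $\cAC$ of functions computed by arithmetic
circuits of constant depth and polynomial size \cite{AAD00}, it was done by Haak
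and Vollmer \cite{HV16}, who count Skolem functions.

Durand, Haak, Kontinen and Vollmer \cite{DHKV16} brought the two descriptions
into one framework by counting assignments to free \emph{function} variables.
Their main theorem says that
\begin{equation}\label{eq-main}
\cSig0\ \subsetneq\
\left\{\begin{array}{c}\cAC=\cPre\\[1mm] \cSig1\end{array}\right\}
\ \subsetneq\ \cPi=\cFO=\cP
\end{equation}
and that the two classes in the middle are incomparable. Here and below, $\cAC$
is FO-uniform.

The hardest part is $\cSig1\not\subseteq\cAC$. The proof in \cite{DHKV16}, which
is the only one we know of,\footnote{Our comparisons refer to the arXiv text of
\cite{DHKV16}. We have not been able to consult the journal version
\cite{DHKV21}.} constructs a variant of $\#3\mathrm{DNF}$ that is $\cP$-complete
under $\TC$-reductions. It then invokes Hesse's theorem that division is in
uniform $\TC$ \cite{Hes01}, the simulation of $\cAC$ by uniform threshold
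circuits, and Allender's separation of uniform $\TC$ from PP \cite{All99}. The
other parts use the theorem of Haak and Vollmer as a black box and include an
explicit count of the solutions of a quantifier-free formula.

Our purpose is to prove the whole theorem without any of these. Three
observations make this possible.
\begin{enumerate}
\item Quantifiers can be traded for least-witness functions in a way that
respects the syntactic restriction defining $\cPre$. One lemma therefore serves
for both $\cFO=\cPi$ and $\cAC=\cPre$.
\item The equation $F(s)=y$ can be written as $\forall z\,(z=s\to F(z)=y)$. This
gives $\cSig0\subseteq\cPre$ without counting anything.
\item Since $\cPi=\cP$, negation turns every $\cP$ function into a power of the
input length minus a $\cSig1$ function. If $\cSig1\subseteq\cAC$, two uses of
this identity contradict the time hierarchy theorem.
\end{enumerate}
The strictness of all four inclusions then follows from incomparability.

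Section~\ref{sect-prelim} fixes the definitions. In Sect.~\ref{sect-char} we
prove the equalities in (\ref{eq-main}), and in Sect.~\ref{sect-hierarchy} the
inclusions and separations. Section~\ref{sect-conclusion} contains two closing
remarks.

Several of our tools come from earlier work. Least witnesses, the unnesting of
terms and preservation under extensions all appear in \cite{DHKV16}, as does
negation, in the reduction from $\#3\mathrm{CNF}$ to $\#3\mathrm{DNF}$. The
sum--product formula (\ref{eq-sumprod}), its translation into a circuit, and the
idea of describing proof trees along paths are due to Haak and Vollmer
\cite{HV16}. Refuting a collapse to uniform circuits by a hierarchy theorem is
the method of Allender and Gore \cite{AG94}, Caussinus, McKenzie, Th\'erien and
Vollmer \cite{CMTV98}, and Allender \cite{All96,All99}. Reducing arithmetic
circuits modulo~$2$ goes back to \cite{AAD00}. What we add is an arrangement in
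which the required case of each idea can be proved in a few lines.

\section{Definitions and Preliminaries}\label{sect-prelim}

A vocabulary consists of finitely many input relation symbols of positive arity
(at least one), finitely many input constants, and the built-in symbols $\le$,
$\BIT$ and $\mn$. Structures have universe $\{0,\dots,n-1\}$ with the usual
order, $\mn$ denotes $0$, and $\BIT(i,j)$ says that bit $i$ of $j$ is $1$. The
string $\enc(\calA)$ lists the truth tables of the input relations of $\calA$
and then its input constants, using $\lceil\log_2 n\rceil$ bits for each
constant. The only input symbol of the vocabulary $\tString$ is a unary relation
$S$, and $\calA_w$ is the $\tString$-structure with encoding $w$.

Throughout, universes have at least two elements and strings have length at
least two. This customary proviso is needed for $\cFO=\cP$, because over a
one-element universe there is only one assignment to count.

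Every formula $\varphi$ comes with a list of free function variables. Free
individual variables are treated as function variables of arity~$0$. We let
$\#\varphi(\enc(\calA))$ be the number of assignments to this list that satisfy
$\varphi$ in $\calA$, and we put $\#\varphi(w)=0$ if $w$ encodes no structure.
We write $[\alpha]$ for the truth value, $0$ or $1$, of a statement $\alpha$.

\begin{definition}
The classes $\cFO$, $\cSig0$, $\cSig1$ and $\cPi$ consist of the functions
$\#\varphi$ where $\varphi$ is, respectively, an arbitrary, quantifier-free,
existential or universal first-order formula over some vocabulary.

A formula $\forall z_1\dots\forall z_k\,\chi$, where $\chi$ binds no $z_i$, is
\emph{prefix-restricted} if each function variable $F$ has some arity $a\le k$
and occurs only in the term $F(z_1,\dots,z_a)$. The class $\cPre$ consists of
the functions $\#\varphi$ for such formulae with quantifier-free $\chi$.
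\end{definition}

Circuits have $\land$- and $\lor$-gates of unbounded fan-in. Their leaves carry
constants or possibly negated input bits. Unfold a circuit into a tree, whose
nodes are the paths starting at the output gate. A \emph{proof tree} is a
subtree that contains the root, all children of each of its $\land$-nodes,
exactly one child of each of its $\lor$-nodes, and no false leaf. Thus numbers
of proof trees add at $\lor$-gates and multiply at $\land$-gates.

A family $(C_n)$ of circuits is \emph{FO-uniform} if, for some $\ell$, fixed
first-order formulae define in every $\calA_w$ the gates of $C_{|w|}$ as a set
of $\ell$-tuples, together with the following relations on gates:
$E(\tu g,\tu h)$ ($\tu h$ is a child of $\tu g$), $G_\land$ and $G_\lor$ (the
gate types), $B$ (the leaves that are true on input $w$), and $r$ (the output
gate).

\begin{definition}
A function is in $\cAC$ if it counts the proof trees of an FO-uniform circuit
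family of constant depth. It is in $\cP$ if it counts the accepting paths of a
nondeterministic polynomial-time Turing machine.
\end{definition}

We use the textbook fact that addition and multiplication are first-order
definable from $\le$ and $\BIT$ \cite[Sect.~1.2]{Imm99}, and two further
results. The first is the counting version of Fagin's theorem, which is also the
starting point of \cite{DHKV16}. The second is the case
$\mathrm{P}\ne\mathrm{DTIME}(2^{O(m)})$ of the time hierarchy theorem, where $m$
is the input length.

\begin{theorem}[\cite{SST95}]\label{thm-fagin}
For every $f\in\cP$ there is a first-order formula over $\tString$, with free
relation and individual variables, that has exactly $f(w)$ satisfying
assignments in $\calA_w$ for every $w$.
\end{theorem}

\begin{theorem}[\cite{HS65}]\label{thm-time}
There is a set $L\subseteq\mathbb N$ such that, for $n$ given in binary,
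$n\in L$ can be decided deterministically in time $n^{O(1)}$ but not in time
$(\log n)^{O(1)}$.
\end{theorem}

\section{The Characterizations of $\cP$ and $\cAC$}\label{sect-char}

Both characterizations rest on the following lemma. It lets us use arbitrary
first-order conditions when we write a universal formula.

\begin{lemma}\label{lem-witness}
Let $\varphi=\forall z_1\dots\forall z_k\,\chi$, where $k\ge0$ and $\chi$ is any
first-order formula. Then $\#\varphi=\#\varphi'$ for a $\Pi_1$-formula
$\varphi'$ over the same vocabulary. If $\varphi$ is prefix-restricted, then so
is $\varphi'$.
\end{lemma}

\begin{proof}
We may assume that $\chi$ uses only the quantifier $\exists$ and binds no $z_i$.
Among the occurrences in $\chi$ of subformulae $\exists y\,\theta(y)$, choose
one of maximal quantifier rank. It lies in the scope of no other quantifier of
$\chi$. Let $t=W(z_1,\dots,z_k)$ for a new function variable $W$, and let
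$\chi'$ be $\chi$ with the chosen occurrence replaced by $\theta(t)$. With a new
variable $z_{k+1}$, replace $\varphi$ by
\[
\forall z_1\dots\forall z_{k+1}\,\Bigl(\chi'
\land\bigl(\theta(z_{k+1})\to(\theta(t)\land t\le z_{k+1})\bigr)
\land\bigl(\theta(t)\lor t=\mn\bigr)\Bigr).
\]
The last two conjuncts say that $t$ is the least witness of $\theta$, or $0$ if
there is none. For each assignment to the old variables, exactly one $W$
satisfies them, and for this $W$ the formulae $\chi'$ and $\chi$ are equivalent.
So the count is unchanged. The prefix restriction, if present, is kept. The step
removes one quantified subformula of maximal rank and creates only ones of
smaller rank, so repeating it ends with a $\Pi_1$-formula. \qed
\end{proof}

\begin{theorem}\label{thm-P}
$\cPi=\cFO=\cP$. Every function in this class is defined by a $\Pi_1$-formula
over $\tString$.
\end{theorem}

\begin{proof}
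We have $\cPi\subseteq\cFO\subseteq\cP$, since a machine can guess the function
tables and evaluate the formula. Given $f\in\cP$, take the formula of
Theorem~\ref{thm-fagin}. Replace each relation variable $R$ by a function
variable $F$ and each atom $R(\tu s)$ by $F(\tu s)\ne\mn$. Add the conjunct
$\forall\tu x\,\forall y\,(y<F(\tu x)\to y=\mn)$, which confines the values of
$F$ to $\{0,1\}$. The new formula defines $f$. Now apply Lemma~\ref{lem-witness}
with $k=0$. \qed
\end{proof}

Next, consider a prefix-restricted formula
$\varphi=\forall z_1\dots\forall z_k\,\chi$ with quantifier-free $\chi$. Take a
new individual variable $y_F$ for each function variable $F$, and let $\tu y_a$
list those $y_F$ for which $F$ has arity $a$. Let $\psi$ be $\chi$ with every
term $F(z_1,\dots,z_a)$ replaced by $y_F$. Then
\begin{equation}\label{eq-sumprod}
\#\varphi(\enc(\calA))=
\sum_{\tu y_0}\prod_{z_1}\sum_{\tu y_1}\cdots\prod_{z_k}\sum_{\tu y_k}\,
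[\calA\models\psi],
\end{equation}
where all variables range over the universe and a sum over the empty tuple has
one term. Indeed, once $\tu y_0$ is fixed, different values of $z_1$ constrain
disjoint parts $F(z_1,\dots)$ of the function tables, so the numbers of choices
multiply. For each value of $z_1$ we are left with a problem of the same form
with $k-1$ quantifiers, and (\ref{eq-sumprod}) follows by induction.

\begin{theorem}\label{thm-AC}
$\cAC=\cPre$. Every function in this class is defined by a prefix-restricted
$\Pi_1$-formula over $\tString$.
\end{theorem}

\begin{proof}
For $\supseteq$, read the sums in (\ref{eq-sumprod}) as $\lor$-gates and the
products as $\land$-gates. Write $\psi$ as the disjunction of the satisfying
rows of its truth table. The rows exclude each other, so this subcircuit has
$[\calA\models\psi]$ proof trees. If there are input constants, we also sum over
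their values at the top and multiply each summand by the input literals that
spell out these values. Each atom is now a Boolean constant or an input bit. At
lengths where there are no encodings, the circuit is the constant~$0$. A gate is
named by a tag from a fixed finite set and a bounded number of indices below
$|w|$. The size of the universe and the bit read by a leaf are obtained from
$|w|$ and these indices by first-order arithmetic, so the family is FO-uniform.

For $\subseteq$, take an FO-uniform family of depth at most $d$ whose gates are
$\ell$-tuples. We identify $E,G_\land,G_\lor,B,r$ with their defining formulae,
taken to be false on tuples that are not gates. Let $\tu g_0,\dots,\tu g_d$ be
$\ell$-tuples of variables. For each $i\le d$, apply $\ell$ new function
variables to $(\tu g_0,\dots,\tu g_i)$ and call the resulting tuple of terms
$\tu c_i$. It stands for the child chosen at the end of this path. The formula
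\[
\pi_i\ =\ r(\tu g_0)\land\bigwedge_{j<i}\Bigl(E(\tu g_j,\tu g_{j+1})\land
\bigl(G_\lor(\tu g_j)\to\tu g_{j+1}=\tu c_j\bigr)\Bigr)
\]
says that $(\tu g_0,\dots,\tu g_i)$ is a path from the output gate that follows
these choices. Let $\varphi=\forall\tu g_0\dots\forall\tu g_d\,\chi$, where
$\chi$ is the conjunction over all $i\le d$ of
\begin{align*}
\bigl(\pi_i\land G_\lor(\tu g_i)\bigr)&\to E(\tu g_i,\tu c_i),\tag{a}\\
\neg\bigl(\pi_i\land G_\lor(\tu g_i)\bigr)&\to\tu c_i=(\mn,\dots,\mn),\tag{b}\\
\pi_i&\to\bigl(G_\lor(\tu g_i)\lor G_\land(\tu g_i)\lor B(\tu g_i)\bigr).\tag{c}
\end{align*}
Under a satisfying assignment, the paths $(\tu g_0,\dots,\tu g_i)$ that satisfy
$\pi_i$ form a proof tree, by (a) and (c). Every proof tree arises from exactly
one satisfying assignment: the tree dictates the function values at its
$\lor$-nodes, and (b) dictates all other values. Hence $\#\varphi$ counts proof
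trees. As $\varphi$ is prefix-restricted, Lemma~\ref{lem-witness} completes the
proof. \qed
\end{proof}

\section{The Alternation Hierarchy in $\cFO$}\label{sect-hierarchy}

Only one inclusion of (\ref{eq-main}) still needs an argument.

\begin{lemma}\label{lem-qf}
$\cSig0\subseteq\cPre$.
\end{lemma}

\begin{proof}
Let $\varphi$ be quantifier-free. As long as it contains a term $F(\tu s)$ with
$F$ of positive arity, choose an innermost one, replace it by a new free
individual variable $y$, and record the equation $F(\tu s)=y$. Here $\tu s$
consists of individual variables and constants. Conjoin the final formula with
all recorded equations. The equations determine the new variables one after
another, so the count is unchanged. Now rewrite each equation as
\[
\forall z_1\dots\forall z_k\,
\bigl((z_1,\dots,z_a)=\tu s\ \to\ F(z_1,\dots,z_a)=y\bigr),
\]
where $a$ is the arity of $F$ and $k$ is the largest arity of a function
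variable. Moving the common prefix to the front gives a prefix-restricted
$\Pi_1$-formula. \qed
\end{proof}

We turn to the incomparability of the two middle classes.

\begin{lemma}\label{lem-and}
$\cAC\not\subseteq\cSig1$.
\end{lemma}

\begin{proof}
The product $f$ of all input bits is in $\cAC$. Suppose that $f=\#\varphi$ for an
existential formula $\varphi$ over any vocabulary. Let $\calA$ be the
two-element structure whose encoding consists of ones. Some assignment satisfies
$\varphi$ in $\calA$. Form $\calB$ by adding the element $2$ without adding any
tuple to an input relation, and extend the assigned functions arbitrarily.
Existential formulae stay true in extensions, so $f(\enc(\calB))\ge1$. But
$\enc(\calB)$ contains a zero. \qed
\end{proof}

\begin{lemma}\label{lem-key}
$\cSig1\not\subseteq\cAC$.
\end{lemma}

\begin{proof}
Assume $\cSig1\subseteq\cAC$, and let $f\in\cP$. By Theorem~\ref{thm-P},
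$f=\#\varphi$ for a universal formula $\varphi$ over $\tString$. If its free
variables have arities $a_1,\dots,a_m$, then there are
$N(n)=\prod_i n^{n^{a_i}}$ assignments over a universe of size $n$. Those that
fail to satisfy $\varphi$ are counted by $\#(\neg\varphi)\in\cSig1\subseteq\cAC$.
By Theorem~\ref{thm-AC} and (\ref{eq-sumprod}), there is therefore a
quantifier-free $\psi$ over $\tString$, without function symbols, such that
\begin{equation}\label{eq-key}
f(w)=N(|w|)-
\sum_{\tu y_0}\prod_{z_1}\sum_{\tu y_1}\cdots\prod_{z_k}\sum_{\tu y_k}\,
[\calA_w\models\psi]\qquad\text{for all }w.
\end{equation}
We use this representation twice.

First, the right-hand side can be evaluated in polynomial time: it has a fixed
number of levels and each operation has polynomially many operands, so all
numbers that occur have polynomial length. Since $f$ was arbitrary,
\begin{equation}\label{eq-collapse}
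\text{every function in $\cP$ is computable in polynomial time.}
\end{equation}

Second, take $L$ from Theorem~\ref{thm-time} and let $f(w)=[\,|w|\in L\,]$, which
is in $\cP$. Consider (\ref{eq-key}) for this $f$ and $w=0^n$. Call a
subexpression \emph{easy} if its parity can be computed in time
$(\log n)^{O(1)}$ from $n$ and the values of its free variables, all given in
binary. We show from the inside out that the sum--product expression is easy.

The bracket is easy: $S$ is empty, so $\psi$ only tests $=$, $\le$ and $\BIT$ on
numbers below $n$. Now let $t$ be easy, let $\tu u$ be the variables of the next
sum or product, and let $h$ be the number of values of $\tu u$ for which $t$ is
odd. As a function of $n$ and the remaining free variables, written in binary,
$h$ is in $\cP$: guess the $O(\log n)$ bits of $\tu u$ and accept if all entries
are below $n$ and $t$ is odd. By (\ref{eq-collapse}), $h$ is computable in time
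$(\log n)^{O(1)}$. A sum $\sum_{\tu u}t$ is odd iff $h$ is odd, and a product
$\prod_u t$ is odd iff $h=n$. So the next subexpression is easy as well.

Finally, $N(n)$ has the parity of $n$, unless $m=0$ and $N(n)=1$. Hence
(\ref{eq-key}) yields $f(0^n)\bmod 2=[n\in L]$ in time $(\log n)^{O(1)}$. This
contradicts the choice of~$L$. \qed
\end{proof}

\begin{theorem}
All equalities and strict inclusions in \textup{(\ref{eq-main})} hold, and
$\cAC$ and $\cSig1$ are incomparable.
\end{theorem}

\begin{proof}
The equalities are Theorems~\ref{thm-P} and~\ref{thm-AC}. By Lemma~\ref{lem-qf}
and the definitions, $\cSig0\subseteq\cPre\subseteq\cFO$ and
$\cSig0\subseteq\cSig1\subseteq\cFO$. By Lemmas~\ref{lem-and} and~\ref{lem-key},
the two middle classes are incomparable. So neither of them equals $\cSig0$ or
$\cFO$, each of which is comparable with both. \qed
\end{proof}

\section{Conclusion}\label{sect-conclusion}

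We have obtained the hierarchy of Durand et al.\ from two syntactic
transformations, preservation under extensions, and one padding argument. We end
with two remarks, neither of which is needed above.

\begin{enumerate}
\item At the price of a deeper citation, Lemma~\ref{lem-key} extends to
non-uniform circuits. Let $f(w)=1$ if the number of ones in $w$ is divisible by
$3$, and $f(w)=0$ otherwise. As in that lemma, $N(|w|)-f(w)$ is in $\cSig1$ for
a suitable $N$. Suppose it counted the proof trees of some circuit family of
constant depth and polynomial size. Reducing modulo $2$ would give circuits of
constant depth and polynomial size for $f$, with $\land$-, $\neg$- and parity
gates. Smolensky \cite{Smo87} proved that there are none.

\item Durand et al.\ also study the hierarchy given by the number of universal
variables, and they compare $\cAC$ with the relational classes of \cite{SST95}.
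We have not revisited those results, nor their question whether a fixed number
of universal variables suffices for all of $\cAC$. Note that
Lemma~\ref{lem-witness} spends a new variable at every step.
\end{enumerate}

\end{document}
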